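\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Sone}{\mathbb S^1}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\E}{\mathbb E}
\allowdisplaybreaks

\begin{document}
\title[Universal blowup for the Hou--Li model]{A sharp blowup criterion and universal self-similar asymptotics for the weak-advection Hou--Li model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider smooth solutions of the inviscid weak-advection Hou--Li model in the whole range $0<a<1$, with no symmetry or size assumption. For periodic data whose swirl vanishes somewhere, we show that finite-time blowup occurs if and only if the swirl vanishes to order less than $1/a$ at those of its zeros where the strain is largest. When these zeros are simple, the rescaled solution converges to one of the self-similar profiles of Hou, Qin and Wang. The length scale is of order $(T-t)^{2/a-3}$ for $a<2/3$, of order $1/|\log(T-t)|$ for $a=2/3$, and of order one for $a>2/3$. We also treat compactly supported data on the line. The proofs rest on a Lagrangian reduction to a family of convex functions and on a Liouville theorem for the rescaled problem.
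\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the inviscid weak-advection Hou--Li model
\begin{equation}\label{eq:HL}
\theta_t+au\theta_x=2u_x\theta,\qquad \omega_t+au\omega_x=\theta_x,\qquad -u_{xx}=2\omega,\qquad u(0,t)=0,
\end{equation}
with $\theta=\rho^2$. We call $\rho$ the swirl and $u_x$ the strain. For $a=1$, Hou and Li \cite{HL} derived \eqref{eq:HL} from the axisymmetric Euler equations along the symmetry axis, where $\rho$, $\omega$ and $u/2$ stand for $u^\theta/r$, $\omega^\theta/r$ and $\psi^\theta/r$. They proved that smooth periodic solutions are then global, because advection cancels vortex stretching. Taking $a<1$ upsets this balance.

The same competition has been studied at length for the generalized Constantin--Lax--Majda (gCLM) model \cite{CLM,OSW,EJ,CHH}. There, exact self-similar profiles exist for all $a\le1$ \cite{HQWW}. Huang and Li \cite{HuLi} recently proved that these profiles are stable up to finite codimension, and so are reached from some smooth data.

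For \eqref{eq:HL}, Hou and Wang \cite{HW} gave a computer-assisted proof of asymptotically self-similar blowup from some smooth periodic data when $a<1$ is sufficiently close to $1$. Their computations indicated that the blowup becomes focusing below some critical value of $a$. Hou, Qin and Wang \cite{HQW} then constructed exact solutions
\[
u=(T-t)^{c_l-1}U(X),\quad \omega=(T-t)^{-1-c_l}\Omega(X),\quad \theta=(T-t)^{-2}\Theta(X),\quad X=\frac{x}{(T-t)^{c_l}},
\]
whose profiles satisfy
\begin{equation}\label{eq:profile}
(c_lX+aU)\Theta_X=2(U_X-1)\Theta,\quad (c_lX+aU)\Omega_X=-(1+c_l)\Omega+\Theta_X,\quad -U_{XX}=2\Omega .
\end{equation}
They found a \emph{periodic profile} with $c_l=0$ for $2/3<a<1$, and a \emph{whole-space profile} with $c_l=2/a-3$ and $U_X(\pm\infty)=0$ for $0<a\le1$. The periodic profile is shown there to have only finite H\"older regularity at the ends of a period. These works leave open whether smooth periodic solutions blow up for every $0<a<1$, which solutions do so, and whether the profiles describe their singularities.

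We answer these questions for large data. On $\Sone=\R/2\pi\mathbb Z$ we take $\omega_0,\rho_0\in C^\infty$ with $\int\omega_0=0$, and write $\av{\cdot}$ for the mean. On $\R$ we take $\omega_0,\rho_0\in C_c^\infty$ with $\int\omega_0=0$, and consider solutions for which $u_x$ and $\theta$ have compact support, locally uniformly in time. \emph{We always assume that $\rho_0$ has a zero.} This is automatic on $\R$, and for the odd data of \cite{HW,HQW}. Set
\[
v_*=\max\{u_0'(\alpha):\rho_0(\alpha)=0\},
\]
and call a zero of $\rho_0$ \emph{leading} if $u_0'=v_*$ there. Let $T$ be the lifespan of the smooth solution.

\begin{theorem}[Blowup criterion]\label{thm:criterion}
Let $0<a<1$. On $\Sone$, we have $T<\infty$ if and only if $\rho_0$ vanishes to order less than $1/a$ at every leading zero. Moreover, whatever $\omega_0$ is,
\begin{equation}\label{eq:lifespan}
T\le e\pi a^{-3/2}\av{|\rho_0|^{-a}}^{1/a}.
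\end{equation}
\end{theorem}

Suppose now that the leading zeros are simple. There are then finitely many, say $\alpha_1,\dots,\alpha_n$. Let $x_j(t)$ be the trajectory of $\alpha_j$ under the flow of $au$. Let $I_j(t)$ be the image under this flow of the interval of points whose nearest leading zero is $\alpha_j$. These intervals cover the domain.

Given a profile, let $L\in(0,\infty]$ be the first positive zero of $c_lX+aU$. If $L<\infty$, continue $U_X$ and $\Theta$ outside $[-L,L]$ by their endpoint values. We say that the solution \emph{converges to the profile at the scales $\lambda_j(t)$} if, for each $j$, the differences
\begin{equation}\label{eq:conv}
(T-t)\,u_x(x_j+\lambda_jX,t)-U_X(X),\qquad (T-t)^2\,\theta(x_j+\lambda_jX,t)-\Theta(X)
\end{equation}
tend to zero as $t\to T$, both uniformly on $\{X: x_j+\lambda_jX\in I_j(t)\}$ and in $C^\infty_{\rm loc}(-L,L)$. In particular, $(T-t)\lambda_j\,\omega(x_j+\lambda_jX,t)\to\Omega(X)$ for $|X|<L$.

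\begin{theorem}[Universal blowup in the periodic setting]\label{thm:periodic}
Let $0<a<1$, and take any smooth data on $\Sone$ whose leading zeros are simple. Then $T<\infty$, and there are constants $c_j>0$ such that the following holds.
\begin{enumerate}
\item If $a<2/3$, the solution converges to the whole-space profile, with $\lambda_j\sim c_j(T-t)^{2/a-3}$.
\item If $a=2/3$, it converges to the whole-space profile, with $\lambda_j\sim c_j/|\log(T-t)|$.
\item If $a>2/3$, it converges to the periodic profile, with
\[
\lambda_j\to\frac{\pi}{L}\,\frac{|\rho_0'(\alpha_j)|^{-1}}{\sum_i|\rho_0'(\alpha_i)|^{-1}} .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Universal blowup in the whole-space setting]\label{thm:line}
Let $0<a<1$. On $\R$, the solution is global if $v_*=0$, and $T=2/(av_*)$ if $v_*>0$. If $v_*>0$ and the leading zeros are simple, the solution converges to the whole-space profile, with $\lambda_j\sim c_j(T-t)^{2/a-3}$ for some $c_j>0$.
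\end{theorem}

Table~\ref{tab} lists the regimes. The periodic data all of whose zeros are simple form an open set, which is dense among the data with a zero. Thus the profiles of \cite{HQW} are stable, and they attract generic solutions with a zero however far away these start. The critical value observed in \cite{HW} is exactly $2/3$. (Fixed-scale behavior was reported there numerically down to $a=0.6$. At that value the solution eventually focuses, at the slow rate $(T-t)^{1/3}$.) A logarithmic scale like that in (2) was found for the inviscid primitive equations in \cite{CIL}.

\begin{table}[ht]
\centering
\caption{Blowup from smooth data with simple leading zeros.}\label{tab}
\begin{tabular}{cccc}
\toprule
Domain & Range of $a$ & Limiting profile & Length scale\\
\midrule
$\Sone$ & $0<a<2/3$ & whole-space & $(T-t)^{2/a-3}$\\
$\Sone$ & $a=2/3$ & whole-space & $1/|\log(T-t)|$\\
$\Sone$ & $2/3<a<1$ & periodic & $1$\\
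$\R$ & $0<a<1$ & whole-space & $(T-t)^{2/a-3}$\\
\bottomrule
\end{tabular}
\end{table}

Periodic blowup from smooth data fails at both endpoints of the range $0<a<1$. For $a=1$ this is \cite{HL}. For $a=0$ the system reads $u_{xt}=2\av\theta-2\theta$, $\theta_t=2u_x\theta$. It conserves $\av{u_x^2/2+\theta}$, which on finite time intervals bounds first $u_x$ from above, then $\theta$, and then $|u_x|$. For $1/2\le a<1$, Theorem~\ref{thm:periodic} describes every blowup allowed by Theorem~\ref{thm:criterion}. We do not determine the profile at a multiple leading zero when $a<1/2$, and we do not treat periodic swirl without zeros.

Our Lagrangian change of variables comes from Sarria and Saxton \cite{SS} and from Sarria \cite{Sa}. The generalized Hunter--Saxton system of \cite{Sa} contains the case $a=1$, and reduces to the explicitly solvable Ermakov--Pinney equation. The idea that the flatness of the data at a point governs blowup appears in \cite{SS2,EJ,HW}. For $a<1$ the reduced equation is coupled to its own mean and we have no solution formula, so we rely on convexity. For $a>2/3$ we follow the familiar strategy of classifying blowup limits, as in \cite{GK}.

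Section~2 derives the reduced equation and expresses the profiles through it. Section~3 proves Theorem~\ref{thm:criterion}. Section~4 proves Theorem~\ref{thm:line} and parts (1) and (2) of Theorem~\ref{thm:periodic}. Section~5 proves the Liouville theorem and part (3). The constants $c,C$, and those implied by $\lesssim$ and $\asymp$, may depend on $a$ and the data.

\section{Lagrangian formulation}
Throughout the paper, $0<a<1$ and
\[
b=\frac1a-1>0,\qquad p=3+4b,\qquad N=p+1=\frac4a,\qquad \beta=\frac a2\,(v_*-u_0').
\]
Thus $a>2/3$ means $b<1/2$. At a zero of $\rho_0$ we have $\beta\ge0$, with equality exactly at the leading zeros.

\subsection{Reduced formulation}
The reduced problem, for a positive function $z(\alpha,s)$, is
\begin{equation}\label{eq:z}
z''=a\theta_0(\alpha)K(s)^{-2b}z^{-p},\qquad z(\alpha,0)=1,\qquad z'(\alpha,0)=\beta(\alpha),
\end{equation}
where primes on $z$ and $K$ denote $s$-derivatives, and
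\begin{equation}\label{eq:K}
K=\av{z^{-2}}\ \text{ on }\Sone,\qquad K=(1+av_*s/2)^{-2}\ \text{ on }\R .
\end{equation}
By Picard's theorem in the space of bounded continuous functions of $\alpha$, it has a unique local solution. This solution is smooth, since $\alpha$ is only a parameter once $K$ is known. We write
\[
r=\frac{sz'}{z},\qquad k=\frac{s^2z''}{z},\qquad m=-\frac{sK'}{K}.
\]

\begin{lemma}\label{lem:equiv}
Smooth solutions of \eqref{eq:HL} correspond to solutions of \eqref{eq:z}--\eqref{eq:K} as follows. If $\Phi(\alpha,t)$ is the flow of $au$ and $J=\Phi_\alpha$, then
\begin{equation}\label{eq:dict}
\dd t=K\dd s,\qquad J=\frac1{Kz^2},\qquad u_x\circ\Phi=\frac{m-2r}{a\,sK},\qquad \theta\circ\Phi=\frac{k}{a\,(sK)^2}.
\end{equation}
\end{lemma}

\begin{proof}
Put $v=u_x$. The second equation in \eqref{eq:HL} says that
\[
v_t+auv_x-\tfrac a2v^2+2\theta=\mathcal C(t)
\]
for some function $\mathcal C$, which vanishes in the case of $\R$. Since $J_t=a(v\circ\Phi)J$, the first equation says that $\theta\circ\Phi=\theta_0J^{2/a}$. In terms of $y=J^{-1/2}$, the system becomes
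\begin{equation}\label{eq:y}
y_{tt}+\tfrac a2\mathcal C(t)y=a\theta_0y^{-p},\qquad y|_{t=0}=1,\qquad y_t|_{t=0}=-\tfrac a2u_0'.
\end{equation}
Let $\varphi(t)$ be the value of $y$ at a leading zero, so that $\varphi_{tt}+\frac a2\mathcal C\varphi=0$. Set $K=\varphi^2$, $\dd s=\dd t/K$ and $z=y/\varphi$. Then $z'=\varphi y_t-y\varphi_t$, and \eqref{eq:z} follows. On $\Sone$, the identity $\av J=1$ gives \eqref{eq:K}. On $\R$ we have $\varphi=1-av_*t/2$, which also gives \eqref{eq:K}.

Conversely, given $z$, define $t$ and $J$ by \eqref{eq:dict}. Set $\Phi=\int_0^\alpha J$, $au\circ\Phi=\Phi_t$ and $\theta\circ\Phi=\theta_0J^{2/a}$. In both geometries $K'(0)=-av_*$. Reversing the computation gives \eqref{eq:y}, with $\mathcal C$ defined by the equation for $\varphi=\sqrt K$.
\end{proof}

\subsection{Extension of the solution}
Each $z(\alpha,\cdot)$ is convex, so $z\ge1+\beta s$. We show that the reduced problem never breaks down. Blowup can only come from the change of time.

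\begin{proposition}\label{prop:global}
The solution of \eqref{eq:z}--\eqref{eq:K} exists for all $s\ge0$, and
\[
K(s)\gtrsim(1+s)^{-2},\qquad T=\int_0^\infty K\dd s .
\]
\end{proposition}

\begin{proof}
\emph{Lower bound for $z$.} Fix $S<\infty$. Let $\varepsilon$ be the minimum of $z$ over all labels and over an interval $[0,S']\subset[0,S]$ of existence. Suppose that $\varepsilon<1$ and that it is attained at $(\alpha,s_0)$. On $[0,s_0]$ we have $z'(\alpha,\cdot)\le0$ and $K\le\varepsilon^{-2}$. Multiplying \eqref{eq:z} by $-z'$ and integrating gives
\begin{equation}\label{eq:eps}
\frac{\beta(\alpha)^2}2\ge a\theta_0(\alpha)\,\varepsilon^{4b}\int_\varepsilon^1z^{-p}\dd z\ge\frac{a\theta_0(\alpha)}{p-1}\,(\varepsilon^{-2}-1).
\end{equation}
If $\varepsilon<1/2$, then $\alpha$ lies in the compact set $\{\beta\le-1/(2S)\}$, on which $\theta_0>0$. Hence $\varepsilon\ge c(S)>0$.

\emph{Lower bound for $K$.} Only the periodic case needs proof. Let $s_i$ be the first time, if there is one, at which $K=2^{-i}$. Put $\eta=2b/(1+4b)<1/2$. By Chebyshev's inequality, the set $E_i=\{\alpha:z(\alpha,s_i)\le2^{\eta i}\}$ has normalized measure at most $2^{-(1-2\eta)i}$. Fix $i_0\ge1$ such that these bounds sum to at most $1/2$ over $i\ge i_0$.

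If $s_{i_0}$ does not exist, then $K>2^{-i_0}$. Otherwise take $\alpha\notin\bigcup_{i\ge i_0}E_i$. Since $z(\alpha,s_{i_0})>1$, convexity shows that $z(\alpha,\cdot)$ increases after $s_{i_0}$. From $s_i$ until $s_{i+1}$, or until the end of the interval of existence, we therefore have
\[
K^{-2b}\le2^{2b(i+1)}\le4^bz^{1+4b}.
\]
Thus $z''\lesssim z^{-2}$ after $s_{i_0}$, and multiplication by $z'$ shows that $z'$ is bounded. So $z\lesssim1+s$ on half of the circle, and $K\gtrsim(1+s)^{-2}$.

The two bounds control $z''$ on bounded intervals, so $z$ is global. By Lemma~\ref{lem:equiv}, $T\ge\int_0^\infty K$. If this integral is finite, then $J=1/K$ is unbounded at a leading zero. Hence $u_x$ is unbounded and equality holds.
\end{proof}

\subsection{The self-similar profiles}\label{sec:profiles}
The profiles correspond to $K=s^{-\mu}$ with $1<\mu\le2$. Let $Z_\mu(\xi,s)$ solve
\[
Z''=\xi^2s^{2b\mu}Z^{-p},\qquad Z(\xi,0)=1,\qquad Z'(\xi,0)=0 .
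\]
It depends only on $|\xi|s^{1+b\mu}$. For $\xi=1$, convexity gives $Z\gtrsim1+s$. Hence $Z''\lesssim(1+s)^{-3}$, $|sZ'-Z|\lesssim1$ and $Z\asymp1+s$. Let $r_\mu(\xi)$ and $k_\mu(\xi)$ be the quantities $r$ and $k$ for $Z_\mu$ at $s=1$. As $|\xi|\to\infty$, we obtain
\begin{equation}\label{eq:Zmu}
Z_\mu(\xi,1)\asymp|\xi|^{1/(1+b\mu)},\qquad r_\mu\to1,\qquad k_\mu\to0 .
\end{equation}
Define $U$ and $\Theta$ by $U(0)=0$ and
\begin{equation}\label{eq:param}
X=\int_0^\xi Z_\mu(\xi',1)^{-2}\dd\xi',\qquad U_X=\frac{\mu-2r_\mu(\xi)}{a(\mu-1)},\qquad \Theta=\frac{k_\mu(\xi)}{a(\mu-1)^2}.
\end{equation}
Apply the converse part of Lemma~\ref{lem:equiv} on $s>0$, with $K=s^{-\mu}$ and $a\theta_0=\xi^2$. It produces an exactly self-similar solution. Hence \eqref{eq:param} solves \eqref{eq:profile}, with
\[
c_l=\frac{1+b\mu-\mu}{\mu-1},\qquad c_lX+aU=\frac{1+b\mu}{\mu-1}\,\xi Z_\mu(\xi,1)^{-2},\qquad L=\int_0^\infty Z_\mu(\xi,1)^{-2}\dd\xi .
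\]
The choice $\mu=2$ gives $c_l=2/a-3$. For $b<1/2$, the choice $\mu=1/(1-b)$ gives $c_l=0$.

The functions $U$ and $\Theta$ are smooth on $(-L,L)$, with $U$ odd, $\Theta$ even, $\Theta(0)=0$, $\Theta_{XX}(0)>0$ and $\Omega_X(0)>0$. For these two values of $c_l$, a solution of \eqref{eq:profile} with these properties is unique on $(-L,L)$ up to dilation \cite[Sections 2.5 and 3.5]{HQW}. So $\mu=2$ gives the whole-space profile, and $\mu=1/(1-b)$ gives the periodic profile. This identification is our only use of \cite{HQW}.

\section{The blowup criterion}
The mean of $J$ equals one at all times. The next lemma limits how long a single particle can keep $J$ large.

\begin{lemma}\label{lem:weak}
Let $z$ be a positive convex $C^2$ function on $[0,\infty)$, let $\lambda>0$, and let $E=\{z^3z''>\lambda^2\}$. Then $\int_Ez^{-2}\dd s\le\pi/\lambda$.
\end{lemma}

\begin{proof}
Split $(0,\infty)$ into at most two open intervals on which $z$ is monotone. Let $I$ be one of them. After a reflection, we may assume that $z'\ge0$ on $I$. Set
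\[
f(s)=\int_{E\cap I\cap(-\infty,s)}2z^{-3}z',\qquad f_*=\sup_If .
\]
Then $(z')^2\ge\lambda^2f$ and $f_*-f\le z^{-2}$. On $E\cap I$ we have $0<f<f_*$ and
\[
z^{-2}=\frac{zf'}{2z'}\le\frac{f'}{2\lambda\sqrt{f(f_*-f)}} .
\]
The integral of the right side is at most $\pi/(2\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
\emph{Blowup.} Suppose that every leading zero has order less than $1/a$. These zeros are isolated, so for small $c>0$ the set $\{\beta\le c\}$ contains no other zero of $\rho_0$. With $B=\{\beta>c\}$, the number $A=\av{|\rho_0|^{-a}\mathbf 1_{B^c}}$ is therefore finite.

Note that $J\dd t=z^{-2}\dd s$. On $B$ we have $z\ge1+cs$, so $\int_0^TJ\dd t\le1/c$. On $B^c$ put $M=(1-a)|\rho_0|^{-a}/A$. Since $z^3z''=a\rho_0^2J^{2b}$, Lemma~\ref{lem:weak} gives
\[
\int_0^TJ\,\mathbf 1_{\{J>M\}}\dd t\le\frac{\pi}{\sqrt a\,|\rho_0|M^b}=\frac\pi{\sqrt a}\Big(\frac A{1-a}\Big)^b|\rho_0|^{-a}.
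\]
Integrating the inequality $1=\av J\le(1-a)+\av{J\mathbf 1_{B^c\cap\{J>M\}}}+\av{J\mathbf 1_B}$ in time, we find
\[
aT\le\pi a^{-1/2}(1-a)^{-b}A^{1/a}+1/c<\infty .
\]
If $|\rho_0|^{-a}$ is integrable on $\Sone$, we may take $B=\emptyset$ and omit the last term. Since $(1-a)^{-b}=(1+1/b)^b\le e$, this proves \eqref{eq:lifespan}.

\emph{Global existence.} Suppose that $|\rho_0|\lesssim|\alpha-\alpha_*|^{1/a}$ at some leading zero $\alpha_*$. Fix $S\ge1$ and let $\underline K=\min_{[0,S]}K$. If $|\alpha-\alpha_*|\le c/S$, then $|\beta|S\le1/2$. On $[0,S]$ we then have
\[
\tfrac12\le z\le\tfrac32+C|\alpha-\alpha_*|^{2/a}S^2\underline K^{-2b}.
\]
Hence $\underline K\gtrsim\min\{S^{-1},\underline K^{1-a}S^{-a}\}$. In either case $\underline K\gtrsim1/S$, so $T=\int_0^\infty K=\infty$.
\end{proof}

\section{Convergence to the self-similar profiles}
From now on the leading zeros are simple. Let $\delta(\alpha)$ be the distance from $\alpha$ to $\{\alpha_1,\dots,\alpha_n\}$, and put
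\[
\kappa_j=\sqrt a\,|\rho_0'(\alpha_j)|,\qquad \Lambda=\sum_j\frac1{2\pi\kappa_j},\qquad \ell(s)=\frac{K(s)^b}{s}.
\]
We have $|\beta|\lesssim\delta$ and $\theta_0\lesssim\min\{\delta^2,1\}$. By compactness, each label satisfies $\beta\ge c$ or $\theta_0\ge c\delta^2$. In particular $\beta^2\lesssim\theta_0$ wherever $\beta<0$. So \eqref{eq:eps} gives $z\gtrsim1$ and $K\lesssim1$ for all $s\ge 0$.

\subsection{Estimates along particles}
We first reduce the convergence \eqref{eq:conv} to a statement about the single function $K$.

\begin{lemma}\label{lem:kick}
There is a constant $C_0$ with the following property. If $\sigma\ge1$ and $\delta(\alpha)\ge C_0\sigma^{-1}\max_{[\sigma,2\sigma]}K^b$, then $z(\alpha,s)\gtrsim1+s/\sigma$ for all $s\ge0$.
\end{lemma}

\begin{proof}
This is clear if $\beta\ge c$, so assume that $\theta_0\ge c\delta^2$. Suppose that $z\le2$ on $[\sigma,2\sigma]$. For $C_0$ large, we then have $z''>16\sigma^{-2}$ there. This gives $z(\sigma)+z(2\sigma)-2z(3\sigma/2)>4$, a contradiction. So $z$ exceeds $2$ by time $2\sigma$, and convexity gives $z(s)\ge1+s/(2\sigma)$ for $s\ge2\sigma$. For $s\le2\sigma$ use $z\gtrsim1$.
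\end{proof}

\begin{lemma}\label{lem:tail}
Assume that
\begin{equation}\label{eq:R}
1\lesssim\frac{K(s)}{K(\tilde s)}\lesssim\Big(\frac{1+\tilde s}{1+s}\Big)^2\qquad\text{for }0\le s\le\tilde s .
\end{equation}
Then, for all labels and all $s\ge1$,
\[
|r-1|+k\lesssim\frac1z,\qquad z\gtrsim1+\min\big\{s,(\delta/\ell(s))^{1/(1+2b)}\big\}.
\]
\end{lemma}

\begin{proof}
If $\delta=0$, then $z\equiv1$. Otherwise let $\sigma$ be the least number in $[1,\infty)$ with $C_1\ell(\sigma)\le\delta$. For $C_1$ large, Lemma~\ref{lem:kick} gives $z\gtrsim1+s/\sigma$. Also $\theta_0\lesssim\ell(\sigma)^2$, so
\[
z''\lesssim\sigma^{-2}\big(K(\sigma)/K(s)\big)^{2b}(1+s/\sigma)^{-p}\lesssim\sigma^{-2}(1+s/\sigma)^{-3}.
\]
Hence $s^2z''$ and $sz'-z=-1+\int_0^s\tilde s\,z''(\tilde s)\dd\tilde s$ are bounded. This is the first claim. The second is clear if $\sigma=1$ or $\sigma>s$. If $1<\sigma\le s$, then $\delta/\ell(s)=C_1\ell(\sigma)/\ell(s)\lesssim(s/\sigma)^{1+2b}$.
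\end{proof}

\begin{proposition}\label{prop:rescale}
Assume \eqref{eq:R}, and that $m(s)\to\mu\in(1,2]$ as $s\to\infty$. Then $T-t\sim sK/(\mu-1)$. The solution converges to the profile \eqref{eq:param} at the scales
\[
\lambda_j=\frac{\ell(s)}{\kappa_jK(s)}=\frac{K(s)^{b-1}}{\kappa_js}.
\]
\end{proposition}

\begin{proof}
Since $(sK)'=(1-m)K$, the first claim follows from l'Hospital's rule. For large $\sigma$ and $0\le s\le1$, set $\alpha=\alpha_j+\xi\ell(\sigma)/\kappa_j$ and $z_\sigma(\xi,s)=z(\alpha,\sigma s)$. Then
\[
z_\sigma''=\frac{a\theta_0(\alpha)}{\ell(\sigma)^2}\Big(\frac{K(\sigma)}{K(\sigma s)}\Big)^{2b}z_\sigma^{-p},\qquad z_\sigma(\xi,0)=1,\qquad z_\sigma'(\xi,0)=\sigma\beta(\alpha).
\]
As $\sigma\to\infty$, the first factor tends to $\xi^2$ in $C^\infty_{\rm loc}$. The second is bounded and tends to $s^{2b\mu}$ for $s>0$. The initial slope tends to $0$ in $C^\infty_{\rm loc}$, because $\beta(\alpha_j)=0$ and $\sigma\ell(\sigma)=K(\sigma)^b\to0$.

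By continuous dependence, the functions $z$, $r$, $k$ at time $\sigma$ converge in $C^\infty_{\rm loc}$, as functions of $\xi$, to $Z_\mu(\cdot,1)$, $r_\mu$, $k_\mu$. Moreover $(\Phi-x_j)/\lambda_j=\int_0^\xi z_\sigma(\xi',1)^{-2}\dd\xi'$. Comparing \eqref{eq:dict} with \eqref{eq:param} gives convergence in $C^\infty_{\rm loc}(-L,L)$.

It remains to consider labels with $\delta=|\alpha-\alpha_j|$ and $|\xi|\ge R$. By Lemma~\ref{lem:tail} they satisfy $|r-1|+k\lesssim\sigma^{-1}+R^{-1/(1+2b)}$. They correspond to $|X|\ge X(R)-o(1)$. By \eqref{eq:Zmu}, the profile is there close to the values given by $r_\mu=1$ and $k_\mu=0$. Letting $\sigma\to\infty$ and then $R\to\infty$ gives uniform convergence.
\end{proof}

\subsection{Whole-space setting}
\begin{proof}[Proof of Theorem~\ref{thm:line}]
Here $K=(1+av_*s/2)^{-2}$, so Proposition~\ref{prop:global} gives the value of $T$. If $v_*>0$, then Proposition~\ref{prop:rescale} applies with $\mu=2$. Up to positive constants, $T-t\sim1/s$ and $\lambda_j\sim s^{1-2b}$. Finally, $2b-1=2/a-3$.
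\end{proof}

\subsection{Periodic setting with \texorpdfstring{$0<a\le2/3$}{0<a<=2/3}}
On the circle $K$ is unknown, and $m=2\av{rz^{-2}}/K$. We begin with the size of $K$.

\begin{lemma}\label{lem:size}
If $b>1/2$, then $K\asymp(1+s)^{-2}$. If $b<1/2$, then $K\asymp(1+s)^{-1/(1-b)}$.
\end{lemma}

\begin{proof}
Let $K_i=\sup_{s\ge2^i}K$ and $\ell_i=C_02^{-i}K_i^b$. By Lemma~\ref{lem:kick}, $z\gtrsim1+2^{-i}s$ where $\delta\ge\ell_i$. Split the circle at the levels $\delta=\ell_0,\dots,\ell_{q-1}$, and use $z\gtrsim1$ on the innermost part. This gives
\[
4^qK_q\lesssim1+\sum_{i<q}4^i\ell_i\lesssim1+\sum_{i<q}2^iK_i^{b'},\qquad b'=\min\{b,3/4\},
\]
where we used $K\lesssim1$. Thus $M_q=\max_{i\le q}4^iK_i$ satisfies $M_q\lesssim1+M_q^{b'}\sum_{i<q}2^{(1-2b')i}$. If $b>1/2$, then $M_q\lesssim1$. If $b<1/2$, then $M_q\lesssim2^{q(1-2b)/(1-b)}$. These are the upper bounds.

For $b>1/2$ the lower bound is in Proposition~\ref{prop:global}. For $b<1/2$, let $S\ge1$ and $\underline K=\min_{[0,S]}K\le1$. On $[0,S]$ we have $z\le1+C\delta S+C\delta^2S^2\underline K^{-2b}$, which is bounded if $\delta\le\underline K^b/S$. Hence $\underline K\gtrsim\underline K^b/S$.
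\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}(1)]
Here $b>1/2$, and Lemma~\ref{lem:size} gives \eqref{eq:R}. Lemma~\ref{lem:kick}, with $\sigma\asymp\delta^{-1/(1+2b)}$, gives $s/z\lesssim\delta^{-1/(1+2b)}$. This bound is square integrable because $b>1/2$. By convexity, $s/z$ has a limit as $s\to\infty$. Dominated convergence shows that $s^2K=\av{(s/z)^2}$ converges, and the limit is positive by Lemma~\ref{lem:size}. By Lemma~\ref{lem:tail},
\[
|m-2|\lesssim\av{(s/z)^2z^{-1}}\to0 .
\]
We conclude as in the proof of Theorem~\ref{thm:line}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}(2)]
Here $b=1/2$ and $p=5$. Let $H=(1+s)^2K\gtrsim1$. Given $S\ge1$, put $h=\max_{[0,S]}H\ge1$ and $\sigma=C(\sqrt h/\delta)^{1/2}$, with $C$ large. Then $z\gtrsim1+s/\sigma$ on $[0,S]$. This follows from Lemma~\ref{lem:kick} if $2\sigma\le S$, and from $z\gtrsim1$ otherwise. Consequently, on $[0,S]$,
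\begin{equation}\label{eq:crit}
z^2\gtrsim1+\frac{s^2\delta}{\sqrt h},\qquad z''\lesssim\frac{\delta^2(1+s)^2}{(1+s/\sigma)^5},\qquad -1\le sz'-z\le C\delta^2\sigma^4\lesssim h .
\end{equation}

\emph{Step 1: $h\to\infty$ as $S\to\infty$.} Otherwise the bound on $z''$ gives $z\lesssim1+s\sqrt\delta$ for all $s$. Then $K\gtrsim s^{-2}\log s$ for large $s$, a contradiction.

\emph{Step 2: proof of \eqref{eq:R}.} Choose $s_0\le S$ with $H(s_0)=h$. By Step 1, $s_0\ge1$ when $S$ is large. Since $(z/s)'=(sz'-z)/s^2$, we have $z(S)/S\le(z(s_0)+Ch)/s_0$. So $S/z(S)\gtrsim s_0/z(s_0)$ for the labels with $z(s_0)\ge h$. By the first bound in \eqref{eq:crit}, the other labels contribute $O(\sqrt h\log h)$ to $s_0^2K(s_0)\ge h/4$. Therefore $H(S)\gtrsim h$, which is the second inequality in \eqref{eq:R}. Next,
\begin{equation}\label{eq:flux}
\frac{\dd(s^2K)}{\dd\log s}=(2-m)\,s^2K=2s^2\av{(1-r)z^{-2}}.
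\end{equation}
By \eqref{eq:crit} with $S=s$, the right side is at most $2s^2\av{z^{-3}}\lesssim\sqrt{H}$. Since $H\to\infty$, we get $m>0$ for large $s$. This gives the first inequality in \eqref{eq:R}.

\emph{Step 3: the limit.} Lemma~\ref{lem:tail} now gives
\[
|1-r|z^{-2}\lesssim s^{-3}+(1+\delta/\ell)^{-3/2},\qquad\text{where }\ell=s^{-2}\sqrt{s^2K}.
\]
Hence $|2-m|\lesssim(s^2K)^{-1/2}\to0$, and Proposition~\ref{prop:rescale} applies with $\mu=2$. Its proof, together with dominated convergence in \eqref{eq:flux}, yields
\[
\frac{\dd\sqrt{s^2K}}{\dd\log s}\to\Lambda\int_\R(1-r_2)Z_2(\xi,1)^{-2}\dd\xi=2\Lambda\lim_{\xi\to\infty}\xi Z_2(\xi,1)^{-2}.
\]
Here we used $r_2=2\xi\partial_\xi Z_2/Z_2$. The limit is positive by \eqref{eq:Zmu}. Thus $\lambda_j=\kappa_j^{-1}(s^2K)^{-1/2}\sim c_j/\log s$, and $\log s\sim|\log(T-t)|$.
\end{proof}

\section{Periodic setting with \texorpdfstring{$2/3<a<1$}{2/3<a<1}}
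In this section $0<b<1/2$ and $\mu=1/(1-b)\in(1,2)$. The labels near the leading zeros now account for almost all of $K$, so the coupling survives in the limit. We need the following Liouville theorem.

\begin{theorem}\label{thm:liouville}
Let $K\asymp s^{-\mu}$ be continuous on $(0,\infty)$, and suppose that
\begin{equation}\label{eq:limit}
Z''=\xi^2K^{-2b}Z^{-p},\qquad Z(\xi,0)=1,\qquad Z'(\xi,0)=0,\qquad K=\Lambda\int_\R Z^{-2}\dd\xi .
\end{equation}
Assume that $Z\gtrsim1+s|\xi|^{1/\mu}$ and that $sZ'/Z$ is bounded. Then $K=(2L\Lambda)^\mu s^{-\mu}$, with $L$ as in Section~\ref{sec:profiles}.
\end{theorem}

We use $r=sZ'/Z$ and $k=s^2Z''/Z$ as before. Both are positive for $\xi\ne0$. Let $\E$ denote the average at time $s$ with weight $Z^{-2}\dd\xi$, taken as a limit over $[-R,R]$. Differentiation under the integral gives
\begin{equation}\label{eq:gamma}
\gamma(s):=-2b\,\frac{sK'}{K}=4b\,\E r .
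\end{equation}
Let $\Gamma_-\ge0$ and $\Gamma_+<\infty$ be the infimum and supremum of $\gamma$. Since $K\asymp s^{-\mu}$, we have $\Gamma_-\le2b\mu<4b$. Our aim is to prove that $\Gamma_+=\Gamma_-$.

\subsection{An invariant region}
With a dot denoting $\dd/\dd\log s$, each particle satisfies
\begin{equation}\label{eq:rk}
\dot r=r-r^2+k,\qquad \dot k=k(2+\gamma-Nr).
\end{equation}
In particular, $r/(s(1-r))$ increases as long as $r<1$, and $r$ stays above $1$ once it reaches $1$.

\begin{lemma}\label{lem:region}
We have $\Gamma_+\le2+2b$ and $pk\le28/3$. If $\Gamma_+\le7/3$, then $pk\le13/2$.
\end{lemma}

\begin{proof}
Take $\Gamma\ge\max\{\Gamma_+,2\}$, and put $A=1+\Gamma$, $B=3p/7$ and $f=k/r+Br-A$. For $\sigma\le s$ we have $Z''(\sigma)\ge Z''(s)(\sigma/s)^\Gamma$, so $k/r=sZ''/Z'\le A$. Hence $\limsup_{s\to0}f\le0$. From \eqref{eq:rk},
\[
\dot f\le-\Big(\frac kr+\frac{pr}7\Big)f+r\Big[\frac p7(3-A)-Br\Big(1-\frac p7\Big)\Big].
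\]
The bracket is nonpositive, so $f\le0$. That is, $k\le r(A-Br)$. It follows that
\begin{equation}\label{eq:region}
pk\le\tfrac7{12}(1+\Gamma)^2,\qquad r\le\frac{2+\Gamma}{1+B}.
\end{equation}

Suppose that $\Gamma=\Gamma_+>2+2b$. By \eqref{eq:gamma}, $\Gamma\le4b\sup r$. Then \eqref{eq:region} gives $\Gamma\le7b/(2-2b)<2+4b=N-2$. Put $\varrho=r-1$. On $\{r\ge1\}$,
\[
\frac{\dd}{\dd\log s}\Big[k+\frac N2\varrho^2+(N-2-\Gamma)\varrho\Big]\le(Nr-2-\Gamma)\,r(1-r)\le0 .
\]
The bracket is at most $A-B$ when $r=1$. Where $\dot r\ge0$ we have $k\ge\varrho+\varrho^2$, and hence
\[
(3+2b)\varrho^2+(3+4b-\Gamma)\varrho\le1+\Gamma-B .
\]
The left side increases with $\varrho\ge0$, and $\sup r$ is approached at points where $\dot r\ge0$. So the inequality holds for $\varrho=\Gamma/(4b)-1>1/2$. Substituting $\Gamma=4b(1+\varrho)$ gives
\[
1<(3-2b)\varrho^2+(3-4b)\varrho\le1+4b-B=\frac{16b-2}7<1,
\]
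a contradiction. Thus $\Gamma_+\le2+2b<3$. The bounds on $k$ follow from \eqref{eq:region} with $\Gamma=3$ and with $\Gamma=7/3$.
\end{proof}

\subsection{The linearized equation}
Fix $\xi\neq0$, write $\sigma$ for the time variable, and let $\cL=\partial_\sigma^2+pZ''/Z$. For a bounded continuous function $f$, define $w_f$ by
\[
\cL(Zw_f)=fZ'',\qquad w_f(0)=w_f'(0)=0 .
\]
Differentiating \eqref{eq:limit} gives $\cL Z'=(\gamma/\sigma)Z''$. It follows that, for every polynomial $q$ of degree at most two,
\begin{equation}\label{eq:sym}
\cL Z=NZ'',\qquad \cL\big(qZ'-\tfrac12q'Z\big)=\Big(\frac{q\gamma}\sigma-2bq'\Big)Z''.
\end{equation}
In particular $r=w_{2+\gamma}$. Differentiating \eqref{eq:limit} in $\xi$ shows that $w:=w_1=\xi\partial_\xi Z/(2Z)$. Hence $\partial_\xi(\xi Z^{-2})=(1-4w)Z^{-2}$. Since $\mu<2$, the boundary terms vanish, and
\begin{equation}\label{eq:quarter}
\E w=\tfrac14 .
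\end{equation}

We shall compare $r$ with multiples of $w$. The difficulty is that the Green function of $\cL$ changes sign. Fix $s>0$, and let $g$ solve $\cL g=0$ with $g(s)=0$ and $g'(s)=-1$. Let $s_1=s_1(s)$ be the largest zero of $g$ in $(0,s)$, with $s_1=0$ if there is none. On $(s_1,s)$ define a positive measure and two weights by
\[
\dd\nu=\frac{gZ''}{Z(s)}\dd\sigma,\qquad \chi=\frac{\sigma-s_1}{s-s_1},\qquad \psi=(1-\chi)\frac{s_1}\sigma .
\]
Note that $\chi,\psi\ge0$ and $\chi+\psi\le1$. Put $P=\int\dd\nu$ and $h=s_1/(s-s_1)$. Put $d=g'(s_1)Z(s_1)/Z(s)>0$ if $s_1>0$, and $d=0$ otherwise.

\begin{lemma}\label{lem:ident}
We have
\begin{align}
w_f(s)&=\int f\dd\nu-d\,w_f(s_1),\label{eq:I0}\\
r(s)&=\int\big[2+2h+\gamma(1-\psi)\big]\dd\nu,\label{eq:I1}\\
1&\ge\int\big[2+4b\chi+\gamma(1-\chi-\psi)\big]\dd\nu .\label{eq:I2}
\end{align}
If $s_1>0$, then equality holds in \eqref{eq:I2}, and
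\begin{equation}\label{eq:I3}
d\,r(s_1)=\int(\gamma\psi-2h)\dd\nu,\qquad d=NP-1=\int\big[2+(4b-\gamma)(1-\chi)+\gamma\psi\big]\dd\nu .
\end{equation}
\end{lemma}

\begin{proof}
We use \eqref{eq:sym} and Green's formula
\[
\int_{s_1}^sg\,\cL y\dd\sigma=y(s)+g'(s_1)y(s_1)-g(s_1)y'(s_1).
\]
The choice $y=Zw_f$ gives \eqref{eq:I0}. The choice $y=s\chi Z'$ gives \eqref{eq:I1}, because $s\chi/\sigma=1-\psi$.

Next take $y=qZ'+\chi Z$ with $q=(\sigma-s_1)(1-\chi)$. Here $q'=1-2\chi$ and $q/\sigma=1-\chi-\psi$. Also $y(s)=Z(s)$, $y(s_1)=0$ and $y'(s_1)>0$. Since $g(s_1)\ge0$, this gives \eqref{eq:I2}, with equality if $s_1>0$.

Finally, let $s_1>0$. The first identity in \eqref{eq:I3} follows from \eqref{eq:I1} and from \eqref{eq:I0} with $f=2+\gamma$. The choice $y=Z$ gives $NP=1+d$, and subtracting \eqref{eq:I2} gives the last identity.
\end{proof}

\begin{lemma}\label{lem:sign}
We have $\Gamma_-\ge2b$. Moreover, $w_f(s)\le\int f\dd\nu$ for every $f\ge0$ and every $s>0$.
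\end{lemma}

\begin{proof}
Put $r_0=(1+b)/(1+2b)<1$. The set $\{r<r_0\}$ is an initial interval of times.

\emph{Step 1: if $s_1>0$, then $r(s_1)<r_0$.} By Lemma~\ref{lem:region}, $\gamma\le r_0(2+4b)$. Therefore
\[
(1-r_0)\gamma\psi+r_0\gamma(1-\chi)\le\gamma(1-\chi)\le r_0\big(2+4b(1-\chi)\big).
\]
Since $h>0$, \eqref{eq:I3} gives $d\,r(s_1)<r_0d$.

\emph{Step 2: $w>0$ on $\{0<r<r_0\}$.} By \eqref{eq:I0} and \eqref{eq:I1},
\begin{equation}\label{eq:half}
w(s_1)\ge0\quad\Longrightarrow\quad w(s)\le P\le r(s)/2 .
\end{equation}
Since $(Zw)''=(1-pw)Z''$, we have $w>0$ for small positive times. Suppose that $w$ has a first positive zero $s$, and that $r(s)<r_0$. By \eqref{eq:I0}, $s_1>0$ and $P=d\,w(s_1)$. Applying \eqref{eq:half} at time $s_1$ gives $2P\le d\,r(s_1)$.

Since $\gamma\le2+2b$, the first identity in \eqref{eq:I3} now gives $h\le b$. On the other hand, $P\le1/2$ by \eqref{eq:I2}. So $d\le(N-2)P$, and $r(s_1)\ge1/(1+2b)$. The monotonicity noted after \eqref{eq:rk} yields
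\[
\frac s{s_1}\le\frac{r(s)}{1-r(s)}\cdot\frac{1-r(s_1)}{r(s_1)}<\frac{1+b}b\cdot2b=2+2b .
\]
Thus $h>1/(1+2b)>b$, a contradiction.

\emph{Step 3: the lower bound.} By Steps 1 and 2 and \eqref{eq:half}, $r\ge2w$ everywhere. Then \eqref{eq:gamma} and \eqref{eq:quarter} give $\gamma\ge2b$.

\emph{Step 4: if $s_1>0$, then $r(s)\ge r_0$.} Since $\gamma\ge2b$ and $1-\psi\ge\chi$,
\[
(4b-\gamma)\chi\le2b\chi\le\frac b{1+b}\big[2+\gamma(1-\psi)\big].
\]
The equality in \eqref{eq:I2}, together with \eqref{eq:I1}, gives $1\le r(s)/r_0$.

Suppose now that $s_1>0$. By Step 1, and by Step 4 applied at time $s_1$, we have $s_1(s_1)=0$. So \eqref{eq:I0} at time $s_1$ gives $w_f(s_1)\ge0$. The claim follows from \eqref{eq:I0} at time $s$, which also covers the case $s_1=0$.
\end{proof}

The last ingredient says that $\nu$ cannot concentrate near $s_1$.

\begin{lemma}\label{lem:spread}
We have $\int(1-\psi)\dd\nu\ge\eta P$ with $\eta=2/7$. If $\Gamma_+\le7/3$, this holds with $\eta=1/3$.
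\end{lemma}

\begin{proof}
We may assume that $s_1>0$. Suppose that $pk\le M$, where $M>1/4$. Put $\tau=\sigma/s_1$, $\zeta=\sqrt{M-1/4}$ and $y=\zeta^{-1}\sqrt\tau\sin(\zeta\log\tau)$. Then $y''=-My/\tau^2$, $y(1)=0$ and $y'(1)=1$. The first zero $\tau_*>1$ of $y'$ satisfies
\[
\log\tau_*=\frac1\zeta\Big(\frac\pi2+\arctan\frac1{2\zeta}\Big),\qquad y(\tau_*)=\sqrt{\tau_*/M}.
\]
Let $G(\tau)=g(s_1\tau)/(s_1g'(s_1))$. Sturm comparison gives $G'/G\ge y'/y$ on $(1,\tau_*]$. Hence $G\ge y$ and $G'\ge y'$ there, and $s/s_1>\tau_*$.

The measure $-G''\dd\tau$ on $(1,s/s_1)$ has mass at least $1$. For $\tau\le\tau_*$ it gives mass at most $1-y'(\tau)$ to $(1,\tau)$. After normalization, it therefore stochastically dominates the probability measure $-y''\dd\tau$ on $(1,\tau_*)$. The same holds for $\nu/P$, which is proportional to $-ZG''\dd\tau$ with $Z$ increasing. Since $\psi\le1/\tau$,
\[
\frac1P\int\psi\dd\nu\le I:=\int_1^{\tau_*}\frac{-y''}\tau\dd\tau .
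\]
Two integrations by parts give $I=1-y(\tau_*)\tau_*^{-2}-2I/M$. That is,
\[
1-I=\frac{2+\sqrt M\,\tau_*^{-3/2}}{M+2}.
\]
For $M=13/2$ we have $\log\tau_*<0.71$, so $\sqrt M\tau_*^{-3/2}>0.87$ and $1-I>1/3$. For $M=28/3$ we have $\log\tau_*<0.58$, so $\sqrt M\tau_*^{-3/2}>1.27$ and $1-I>2/7$. Lemma~\ref{lem:region} completes the proof.
\end{proof}

\subsection{Uniqueness of the limit}
\begin{proof}[Proof of Theorem~\ref{thm:liouville}]
Suppose that $\Delta=\Gamma_+-\Gamma_->0$. By Lemmas~\ref{lem:region} and~\ref{lem:sign}, $\Delta\le2$. Let $\eta$ be as in Lemma~\ref{lem:spread}, and let $F(x)=x/(2+\eta x)$, an increasing function.

\emph{Step 1: an inequality at the infimum.} By Lemma~\ref{lem:sign}, \eqref{eq:I1} and Lemma~\ref{lem:spread},
\[
(2+\Gamma_+)w-r=w_{\Gamma_+-\gamma}\le\Delta P\le\frac{\Delta\,r}{2+\eta\Gamma_-}.
\]
Apply $4b\,\E$, use \eqref{eq:gamma} and \eqref{eq:quarter}, and let $\gamma(s)$ approach $\Gamma_-$. We obtain
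\begin{equation}\label{eq:low}
b(2+\Gamma_+)-\Gamma_-\le\Delta F(\Gamma_-).
\end{equation}

\emph{Step 2: an inequality at the supremum.} Put $D=\int(\Gamma_+-\gamma)\dd\nu\ge0$. By Lemma~\ref{lem:sign},
\[
r-(2+\Gamma_-)w=w_{\gamma-\Gamma_-}\le\Delta P-D .
\]
If $\Gamma_+\ge4b$, then \eqref{eq:I2} gives $(2+4b\eta)P\le1+D$. Since $\Delta\le2$, we get $\Delta P-D\le\Delta/(2+4b\eta)$. If $\Gamma_+<4b$, then \eqref{eq:I1} gives $(2+\eta\Gamma_+)P\le r+D$, so $\Delta P-D\le\Delta r/(2+\eta\Gamma_+)$. Apply $4b\,\E$ and let $\gamma(s)$ approach $\Gamma_+$. In both cases,
\begin{equation}\label{eq:up}
\Gamma_+-b(2+\Gamma_-)\le\Delta F(4b).
\end{equation}
Adding \eqref{eq:low} and \eqref{eq:up} and dividing by $\Delta$ gives
\begin{equation}\label{eq:sum}
1+b\le F(4b)+F(\Gamma_-).
\end{equation}

\emph{Step 3: the contradiction.} If $\Gamma_+\le7/3$, take $\eta=1/3$. Since $\Gamma_-<4b$, \eqref{eq:sum} gives $1+b<12b/(3+2b)$. This says that $(1-2b)(3-b)<0$, which is false.

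If $\Gamma_+>7/3$, take $\eta=2/7$ and put $Q=F(4b)=14b/(7+4b)$. For $0<b<1/2$ we have $Q<7/9$ and $5b/9<Q-b<5/18$. Inequality \eqref{eq:up} reads $(1-Q)\Gamma_++(Q-b)\Gamma_-\le2b$. Hence
\[
\Gamma_-<\frac9{5b}\Big(2b-\frac{14}{27}\Big)<\frac{26}{15},\qquad F(\Gamma_-)<\frac{91}{131}<\frac7{10}.
\]
Now \eqref{eq:sum} gives $1<5/18+7/10$, which is false.

So $\gamma$ is constant, and $K=k_*s^{-\mu}$ for some $k_*>0$. Then $Z(\xi,s)=Z_\mu(k_*^{-b}\xi,s)$. The last equation in \eqref{eq:limit} gives $k_*^{1-b}=2L\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:periodic}(3)]
We return to the solution $z,K$ of \eqref{eq:z}--\eqref{eq:K}. By Lemma~\ref{lem:size}, $K\asymp(1+s)^{-\mu}$, so \eqref{eq:R} holds. By Lemma~\ref{lem:tail}, $r$ and $m$ are bounded. Lemma~\ref{lem:kick}, with $\sigma\asymp\delta^{-1/\mu}$, gives $z\gtrsim1+s\delta^{1/\mu}$.

Let $\sigma_i\to\infty$. Since $m$ is bounded, a subsequence of $\sigma_i^\mu K(\sigma_is)$ converges locally uniformly on $(0,\infty)$ to some $K_\infty\asymp s^{-\mu}$. We argue as in Proposition~\ref{prop:rescale}, using $\mu(1-b)=1$ and $\mu>1$. For each $j$, the functions
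\[
z\big(\alpha_j+\sigma_i^{-\mu}\xi/\kappa_j,\ \sigma_is\big)
\]
and their $s$-derivatives converge to $Z$ and $Z'$, where $Z$ solves the initial value problem in \eqref{eq:limit} with coefficient $K_\infty$. On the labels nearest to $\alpha_j$, these functions are bounded below by $c(1+s|\xi|^{1/\mu})$. Since $\mu<2$, dominated convergence gives
\[
K_\infty=\Lambda\int_\R Z^{-2}\dd\xi,\qquad m(\sigma_i)\to-K_\infty'(1)/K_\infty(1).
\]
The bounds on $z$ and $r$ pass to the limit, so Theorem~\ref{thm:liouville} shows that $K_\infty=(2L\Lambda)^\mu s^{-\mu}$.

The sequence $\sigma_i$ was arbitrary. Hence $s^\mu K(s)\to(2L\Lambda)^\mu$ and $m(s)\to\mu$. Proposition~\ref{prop:rescale} gives convergence to the periodic profile with $\lambda_j\to1/(2L\Lambda\kappa_j)$, which is the stated limit.
\end{proof}

\end{document}
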